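\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\III}{\mathcal I}

\begin{document}

\begin{center}
{\Large\textbf{Class groups of hypersurfaces in $\PP^4$ with nodes}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\hrulefill\vspace{2mm}

{\small\textbf{Abstract.} Let $1\leq r\leq n-1$. We show that the divisor class group of a nodal hypersurface of degree $n$ in $\PP^4$ with fewer than $\frac12 r(n-1)(2n-r-1)$ nodes has rank at most $r$. The bound is sharp for all $n$ and $r$. For larger ranks $r=o(n^2)$ we determine the least number of nodes asymptotically.}

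\hrulefill

\section{Introduction}

All varieties are defined over $\CC$. Throughout, $V\subset\PP^4$ is a hypersurface of degree $n\geq3$ whose only singularities are nodes, $\Sigma$ is its singular set, and $\mu=|\Sigma|$.

The Picard group of $V$ is generated by a hyperplane section, but the group $\Cl(V)$ of Weil divisor classes may be larger. The difference is measured by the \emph{defect}
\[\delta=\rank\Cl(V)-1,\]
which vanishes exactly when $V$ is factorial. It can be read off from the position of the nodes.

\begin{theorem}\label{theorem:Cynk}
We have $\delta=h^1(\PP^4,\III_\Sigma(2n-5))$ and $h^1(\PP^4,\III_\Sigma(2n-4))=0$.
\end{theorem}
\begin{proof} See \cite{Cy01} and \cite[Corollary 2.2]{DS12}. \end{proof}

We ask how many nodes are needed to produce a given defect. For $1\leq r\leq n-1$ put
\[B_r=(n-1)\sum_{i=1}^r(n-i)=\frac{r(n-1)(2n-r-1)}{2}.\]

\begin{example}\label{example:planes}
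Let $V$ be given by $x_0g+l_1\cdots l_rg'=0$, where the $l_i$, $g$, $g'$ are general forms of degrees $1$, $n-1$, $n-r$. Its singular points are the points where $x_0$, $g$ and two of $l_1,\dots,l_r,g'$ vanish. They are nodes, and there are $B_r$ of them. The plane $x_0=l_i=0$ is not Cartier at the nodes $x_0=l_i=g=g'=0$, which lie on none of the other $r-1$ planes. Hence $\delta\geq r$.
\end{example}

Following Ciliberto and Di Gennaro \cite{CD04}, Cheltsov and Park \cite{CP06} studied the conjecture that $V$ is factorial if $\mu<B_1=(n-1)^2$, and proved it for $n=5,6,7$. Cheltsov later settled it in all degrees.

\begin{theorem}[\cite{Ch10a,Ch10b}]\label{theorem:Cheltsov}
If $\delta\geq1$, then $\mu\geq(n-1)^2$. If equality holds, then the nodes lie on a plane contained in $V$.
\end{theorem}

Kloosterman \cite{Kl22} gave another proof. He also showed that for $n\geq7$ a non-factorial $V$ with $\mu\leq2(n-1)(n-2)$ contains a plane or a quadric surface, and Kvitko \cite{Kv25} extended this to $n=6$. These results concern the existence of one non-Cartier divisor when there are fewer than $2n^2$ nodes. We show that Example~\ref{example:planes} is optimal for every $r$, that is, up to $\frac12n(n-1)^2$ nodes.

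\begin{theorem}\label{theorem:main}
Let $n\geq3$ and $1\leq r\leq n-1$. If $\delta\geq r$, then
\[\mu\geq\frac{r(n-1)(2n-r-1)}{2}.\]
If equality holds and $n\geq6$, then the nodes lie in a hyperplane that cuts $V$ in $r$ planes and a surface of degree $n-r$.
\end{theorem}

For instance, the least numbers of nodes on a quintic with defect $1,2,3,4$ are $16,28,36,40$. The next inequality has no restriction on the defect.

\begin{theorem}\label{theorem:linear}
If $\mu<n^4/16$, then
\[\mu\geq\frac{\delta n}{2}\Big(n-\sqrt[3]{2\mu/n}\Big)\geq\frac{\delta n^2}{4}.\]
\end{theorem}

Let $N(n,r)$ be the least number of nodes on a nodal hypersurface of degree $n$ in $\PP^4$ with $\delta\geq r$. Thus $N(n,r)=B_r$ for $r<n$. We write $\{x\}$ for the fractional part of $x$.

\begin{theorem}\label{theorem:asymptotic}
If $n\to\infty$ and $1\leq r=o(n^2)$, then
\[N(n,r)=\big(1+o(1)\big)\frac{n^3}{2}\Big(x+\{x\}\big(1-\{x\}\big)\Big),\qquad x=\frac rn.\]
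\end{theorem}

We do not determine the exact value of $N(n,r)$ for $r\geq n$, nor the cases of equality in Theorem~\ref{theorem:main} for $n\leq5$ and $r\geq2$.

The proofs start from a divisor on $V$ with high multiplicity at the nodes. We apply the Hodge index theorem on its components and sum the resulting inequalities over a well chosen basis of divisor classes. This produces many independent surfaces of low degree, and we then count the nodes on them.

\section{Preliminaries}

\subsection{Local classes and the Hodge index theorem}

Let $\tilde\PP$ be the blow up of $\PP^4$ at $\Sigma$ and let $\tilde V$ be the proper transform of $V$. Let $H$ be the hyperplane class, let $E_p\cong\PP^1\times\PP^1$ be the exceptional divisor of $\tilde V$ over $p$, and put $E=\sum E_p$.

By a \emph{surface} we mean a prime divisor on $V$. It is \emph{degenerate} if it lies in a hyperplane. Let $D$ be a surface of degree $e$. Its proper transform $\tilde D$ cuts on $E_p$ a curve of some bidegree $(a_p,b_p)$. Put
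\[k_p(D)=a_p+b_p,\qquad m_p(D)=a_p-b_p,\]
and extend both linearly to $\QQ$-divisors. Then $k_p(D)\leq e$ is the multiplicity of $D$ at $p$, and $m_p(D)$ is its class in the local class group $\mathbb Z$. The vectors $m(D)=(m_p(D))_{p\in\Sigma}$ therefore span a subspace $\Lambda\subset\RR^\Sigma$ of dimension $\delta$. We give $\RR^\Sigma$ its standard scalar product. The \emph{support} of a vector, or of a subspace, is the set of nodes at which it does not vanish.

For $\gamma\in\Lambda$ let $\hat\gamma\in\Pic(\tilde V)\otimes\RR$ be the unique class with $\hat\gamma\cdot H^2=0$ that has bidegree $(\gamma_p/2,-\gamma_p/2)$ on each $E_p$. Thus
\[\tilde D\equiv\frac enH+\widehat{m(D)}-\frac12\sum_pk_p(D)E_p.\]
The following is a form of the self-intersection formula; for smooth surfaces compare \cite{CD04}.

\begin{lemma}\label{lemma:squares}
We have $\hat\gamma^2\cdot E_p=-\gamma_p^2/2$ and $\hat\gamma^2\cdot H=-\|\gamma\|^2/n$.
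\end{lemma}
\begin{proof}
The first equality is clear. The push-forward of $\hat\gamma$ to $H^4(\tilde\PP,\RR)$ is orthogonal to the squares of the hyperplane class and of the exceptional divisors. These squares span $H^4(\tilde\PP,\RR)$, so the push-forward is zero. Restricting it to $\tilde V$ gives $\hat\gamma\cdot(nH-2E)=0$. Now multiply by $\hat\gamma$.
\end{proof}

\begin{lemma}\label{lemma:Hodge}
Let $\sum c_iD_i\sim_\QQ tH$, where $c_i>0$ and $D_i$ is a surface of degree $e_i$. Then for every $\gamma\in\Lambda$
\[\sum_ic_i\Bigg(\frac14\sum_{p\in D_i}\Big(k_p(D_i)+\frac{m_p(D_i)^2}{k_p(D_i)}\Big)\gamma_p^2-\frac{\langle\gamma,m(D_i)\rangle^2}{n^2e_i}\Bigg)\leq\frac tn\|\gamma\|^2.\]
\end{lemma}
\begin{proof}
Let $D$ be a surface of degree $e$. On a resolution of $\tilde D$, the classes $H$ and $E_p$, $p\in D$, are mutually orthogonal and have squares $e$ and $-k_p$. Their products with $\hat\gamma$ are $-\langle\gamma,m(D)\rangle/n$ and $-\gamma_pm_p/2$. By the Hodge index theorem,
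\[\hat\gamma^2\cdot\tilde D\leq\frac{\langle\gamma,m(D)\rangle^2}{n^2e}-\sum_{p\in D}\frac{m_p^2\gamma_p^2}{4k_p}.\]
On the other hand, Lemma~\ref{lemma:squares} gives
\[\sum_ic_i\,\hat\gamma^2\cdot\tilde D_i=-\frac tn\|\gamma\|^2+\frac14\sum_{i,p}c_ik_p(D_i)\gamma_p^2.\qedhere\]
\end{proof}

For a hyperplane $\Pi$, the section $\Pi\cap V$ is reduced because $\Sigma$ is finite. Let $\Lambda_\Pi$ be the span of the vectors $m(D)$ of its components. These vectors have sum zero.

\begin{corollary}\label{corollary:mass}
Let $\Pi$ be a hyperplane, $D$ a surface of degree $e$, and $\gamma\in\Lambda$.
\begin{enumerate}
\item If $\gamma\perp\Lambda_\Pi$, then $\sum_{p\in\Pi}\gamma_p^2\leq\frac2n\|\gamma\|^2$ and $\sum_{p\in\Supp\Lambda_\Pi}\gamma_p^2\leq\frac1n\|\gamma\|^2$.
\item Some hypersurface of degree $e$ contains $D$ and no node outside $D$. If $\gamma\perp m(D)$, then $\sum_{p\in D}\gamma_p^2\leq\frac en\|\gamma\|^2$.
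\end{enumerate}
\end{corollary}
\begin{proof}
(1) Apply Lemma~\ref{lemma:Hodge} to $\Pi\cap V$. At a node in $\Pi$ the bidegrees of the components add up to $(1,1)$. At a node in $\Supp\Lambda_\Pi$ they are $(1,0)$ and $(0,1)$.

(2) The cones over $D$ with general vertices span a linear system of degree $e$ whose base locus is $D$. Let $W$ be a general member. By Bertini's theorem, the part of $W\cap V$ other than $D$ is irreducible or is composed of members of a pencil. Hence $m(D')$ is a multiple of $m(D)$ for every component $D'$ of $W\cap V$.

Apply Lemma~\ref{lemma:Hodge} to $W\cap V$. It suffices to see that $\gamma_p^2$ has coefficient at least $1$ on the left when $p\in D$. If $k_p(D)\geq2$, then $W$ is singular at $p$, so $k_p(W\cap V)\geq4$. If $k_p(D)=1$, then $D$ and at least one other component have $m_p\neq0$, and each of them contributes at least $\frac12$.
\end{proof}

\subsection{Nodes on surfaces}

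The set $\Sigma$ is cut out by forms of degree $n-1$. So a curve of degree $k$ contains at most $k(n-1)$ nodes. Also, a plane not contained in $V$ contains at most $\frac12n(n-1)$ nodes (see \cite[\S2.3]{CP06}).

Fix a general hyperplane section $S$ of $V$. For a reduced divisor $D$ of degree $e$ put $C=D\cap S$ and
\[h(D)=\tfrac12(e-1)(e-2)-p_a(C).\]
For two such divisors, Lemma~\ref{lemma:squares} and adjunction on $S$ give
\begin{equation}\label{equation:norm}
\langle m(D),m(D')\rangle=ee'-nC\cdot C',\qquad\|m(D)\|^2=(n-1)e(n-e)+2nh(D).
\end{equation}
If $D$ is a surface, then $0\leq2h(D)\leq(e-1)(e-2)$.

\begin{lemma}\label{lemma:double-points}
For every surface $D$ we have
\[\sum_p\big(a_p(a_p-1)+b_p(b_p-1)\big)=\frac12\sum_p(k_p^2+m_p^2-2k_p)\leq2h(D).\]
\end{lemma}
\begin{proof}
Let $f=0$ be the equation of $V$ and let $v\in\CC^5$ be general. The derivative $\partial_vf$ defines a divisor $R\sim(n-1)H-E$ on $\tilde V$. It moves in a base-point-free system, since the partial derivatives of $f$ generate the maximal ideal at each node.

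The vector field $\partial_v$ is a section of $T_{\PP^4}(-1)$ and lifts to $\tilde\PP$ with simple poles on the exceptional divisors. Its component normal to $\tilde V$ is the section that defines $R$. Along $R$ it is therefore a section of $T_{\tilde V}(E-H)$. Applying it to the equation of $\tilde D$, we get a section of $\OOO(\tilde D+E-H)$ on the curve $\tilde D\cap R$.

No component of this curve lies in $E$ or in the singular locus of $\tilde D$. At a smooth point $x$ of $D\setminus\Sigma$, the section vanishes only if the projective tangent plane of $D$ at $x$ contains the point $[v]\in\PP^4$. By a dimension count there are finitely many such $x$. Hence
\[0\leq\tilde D\cdot R\cdot(\tilde D+E-H)=(n-1)(C^2-e)-\sum_p(2a_pb_p-k_p).\]
By \eqref{equation:norm} we have $(n-1)(C^2-e)=2h(D)-\sum m_p^2$, and the claim follows.
\end{proof}

Let $D_i$, $i\in I$, be distinct surfaces of degrees $e_i$ and total degree $d$. Put $h_i=h(D_i)$ and $h_{ij}=e_ie_j-C_i\cdot C_j$. Intersecting $C_j$ with a general cone over $C_i$ shows that $h_{ij}\geq0$. We have
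\[h_I:=h\Big(\sum D_i\Big)=\sum h_i+\sum_{i<j}h_{ij}.\]

\begin{lemma}\label{lemma:count}
The union of the supports of the $m(D_i)$ contains at least
\[F_I=\frac{n-1}{2}\Big(n^2-(n-d)^2-\sum e_i^2\Big)+(n-1)\sum h_i+(n-2)h_I\]
nodes.
\end{lemma}
\begin{proof}
For an integer $m\neq0$ we have $m^2-1\leq\frac32|m|(|m|-1)$. So Lemma~\ref{lemma:double-points} gives
\[|\Supp m(D_i)|\geq\|m(D_i)\|^2-3h_i=(n-1)e_i(n-e_i)+(2n-3)h_i.\]
For $i\neq j$, the inequality $\tilde D_i\cdot\tilde D_j\cdot((n-1)H-E)\geq0$ reads
\[\sum_p\big(k_p(D_i)k_p(D_j)-m_p(D_i)m_p(D_j)\big)\leq2(n-1)C_i\cdot C_j.\]
By \eqref{equation:norm}, the number of nodes on $D_i\cap D_j$ is then at most
\[\sum_pk_p(D_i)k_p(D_j)\leq(n-1)e_ie_j-(n-2)h_{ij}.\]
Sum the first bound over $i$ and subtract the second for each pair $i<j$.
\end{proof}

Write $P(f_0,\dots,f_w)=\sum_{i<j}f_if_j$. Then $F_I\geq(n-1)P((e_i)_{i\in I},n-d)$. If $f_0,\dots,f_w$ are positive integers with sum $N$, then
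\begin{equation}\label{equation:partition}
P(f_0,\dots,f_w)\geq\sum_{i=1}^w(N-i),
\end{equation}
with equality only if $w$ of them are equal to $1$. In particular we obtain the following.

\begin{corollary}\label{corollary:hyperplane}
If $\Pi\cap V$ has $w+1\geq2$ components, of degrees $f_0,\dots,f_w$, then
$|\Supp\Lambda_\Pi|\geq(n-1)P(f_0,\dots,f_w)\geq B_w$.
\end{corollary}

\subsection{Nodes outside a hypersurface}

For $\Gamma\subset\Sigma$ let $\eta$ be the first difference of the Hilbert function of $\Gamma$. It is the Hilbert function of the quotient of the coordinate ring of $\Gamma$ by a general linear form. The ideal of this quotient has no base points in degree $n-1$. The theorems of Macaulay and Gotzmann (see \cite[\S2]{Kl22}) give
\begin{equation}\label{equation:Macaulay}
0<\eta(i)\leq i\ \Longrightarrow\ \eta(i+1)\leq\eta(i),\ \text{with strict inequality if }i\geq n-2.
\end{equation}
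The next lemma combines the relation of Clemens and Schoen \cite{Cl83,Sc85} with Kloosterman's proof of Theorem~\ref{theorem:Cheltsov}.

\begin{lemma}\label{lemma:outside}
Let $\gamma\in\Lambda$ and let $W$ be a hypersurface of degree $a\leq n-2$. If $\Gamma=\Supp\gamma\setminus W$ is not empty, then $|\Gamma|\geq(n-1)(n-1-a)$. If equality holds, then $\Gamma$ lies in a plane.
\end{lemma}
\begin{proof}
Smooth $V$ to $f=\tau l^n$, where $l$ is a general linear form, and let $S_p$ be the suitably oriented vanishing spheres. A surface $D$, with small balls around the nodes removed, gives a homology $\sum m_p(D)S_p\sim0$. Hence $\sum\gamma_pS_p\sim0$.

Let $g$ be a form of degree $2n-5$ and let $\Omega$ be the standard twisted $4$-form on $\PP^4$. As $\tau\to0$, the period over $S_p$ of the residue of $g\Omega/(f-\tau l^n)^2$ tends to $c_pg(p)$, where $c_p\neq0$ does not depend on $g$. Thus $\sum\gamma_pc_pg(p)=0$. Taking $g$ divisible by the equation of $W$, we see that $\Gamma$ imposes dependent conditions in degree $2n-5-a$.

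So $\eta(s)>0$ for $s=2n-4-a$. By \eqref{equation:Macaulay} we have $\eta(i)\geq s+1-i$ for $n-2\leq i\leq s$, and then $\eta(i)\geq\min\{i+1,n-1-a\}$ for $0\leq i\leq n-2$. These bounds add up to $(n-1)(n-1-a)$, and equality forces $\eta(1)\leq2$.
\end{proof}

\subsection{Two tools}

The first is the radial isotropic position of Barthe and Forster \cite{Ba98,Fo02}. We include the proof in the form we need.

\begin{lemma}\label{lemma:isotropic}
Let $\Lambda'\subset\RR^\Sigma$ be a subspace of dimension $j\geq1$. There are a number $\sigma\leq\mu/j$ and a basis $\gamma^1,\dots,\gamma^s$ of a non-zero subspace $U\subset\Lambda'$ such that the vectors $v_p=(\gamma^1_p,\dots,\gamma^s_p)$ satisfy
\[\sum_{p\in\Supp U}\frac{(\xi\cdot v_p)^2}{|v_p|^2}=\sigma\quad\text{for every unit vector }\xi\in\RR^s.\]
\end{lemma}
\begin{proof}
Choose $U\neq0$ with the least ratio $\sigma=|\Supp U|/\dim U$ and, subject to this, with the least dimension $s$. Consider the function $\Phi=\sum_{p\in\Supp U}\log|v_p|$ on the bases of $U$ of volume $1$. After an orthogonal change, which does not affect $\Phi$, such a basis has the form $\exp(t_i)u_i$. Here the $u_i$ are orthonormal, $t_1\geq\dots\geq t_s$, and $\sum t_i=0$.

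Take a sequence of bases for which $t_1-t_s\to\infty$ and the frames $(u_i)$ converge. Let $U_i$ be the span of the first $i$ vectors of the limit frame. Then $\log|v_p|\geq t_i-O(1)$ for $p\in\Supp U_i$, so
\[\Phi\geq\sum_{i<s}(t_i-t_{i+1})\big(|\Supp U_i|-\sigma i\big)-O(1).\]
This tends to infinity by the choice of $U$. Hence $\Phi$ has a minimum. At a minimum the matrix $\sum v_pv_p^T/|v_p|^2$ is orthogonal to all traceless matrices, so it is scalar. Its trace is $\sigma s$.
\end{proof}

The second is Castelnuovo's bound for certain reducible curves.

\begin{lemma}\label{lemma:Castelnuovo}
Suppose that each $D_i$, $i\in I$, is either non-degenerate or a plane, and that no two of the planes meet in a line. If the total degree is $d$, then $h_I\geq\lfloor(d-1)^2/4\rfloor\geq d(d-2)/4$.
\end{lemma}
\begin{proof}
Suppose that a general plane section of $C=\bigcup C_i$ has three collinear points. Then there are components $C_i$, $C_j$, possibly equal, such that the line through general points $x\in C_i$ and $x'\in C_j$ meets $C$ in a third point $x''$. A one-parameter family of these lines passes through $x''$. So the tangent lines at $x$ and $x'$ are coplanar. This is impossible for two disjoint lines. If, say, $C_i$ is not a line, then the projection of $C_i$ from the tangent line at $x'$ has zero differential. Then $C_i$ is a plane curve, which is also impossible.

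Thus a general plane section imposes at least $\min\{d,2k+1\}$ conditions in degree $k$. Therefore $p_a(C)\leq\sum_{k\geq1}\max\{0,d-2k-1\}=\lfloor(d-2)^2/4\rfloor$.
\end{proof}

\section{Surfaces of low degree}

Call $\beta\in[0,1)$ \emph{admissible} if for each node $p_0$ there is an effective $\QQ$-divisor $Y\sim_\QQ tH$ on $V$ with
\[(1-\beta)k_p(Y)\geq 4t/n\quad\text{for all }p\in\Sigma,\]
the inequality being strict at $p_0$.

\begin{lemma}\label{lemma:admissible}
If $16\mu<(1-\beta)^3n^4$, then $\beta$ is admissible.
\end{lemma}
\begin{proof}
Choose a rational $t$ with $\sqrt[3]{2\mu/n}<t<(1-\beta)n/2$. For large divisible $N$, the space $H^0(\OOO_V(tN))$ has dimension $nt^3N^3/6+O(N^2)$. Vanishing to order $N$ at a node imposes at most $2N^3/6+O(N^2)$ conditions. So there is $Y\sim_\QQ tH$ with $k_p(Y)\geq2$ for all $p$.
\end{proof}

\begin{proposition}\label{proposition:surface}
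Let $\beta$ be admissible and let $\Lambda'\subset\Lambda$ have dimension $j\geq1$. Then there are a surface $D$ of degree $e$, with $m(D)$ not orthogonal to $\Lambda'$, and weights $w_p\in[0,1]$, $p\in\Supp m(D)$, such that
\[\sum w_p\leq\frac\mu j,\qquad\sum w_p\psi_p>\frac{(1+\beta)n^2e}{4},\qquad\text{where }\psi_p=\frac{(1+\beta)k_pm_p^2}{m_p^2+\beta k_p^2}\leq k_p.\]
\end{proposition}
\begin{proof}
Take $U$, $\gamma^i$, $v_p$ from Lemma~\ref{lemma:isotropic}, and take $Y$ for some $p_0\in\Supp U$. Apply Lemma~\ref{lemma:Hodge} to $Y$ and to each $\gamma^i$, and add the inequalities. The right side of the sum is less than $\frac14(1-\beta)\sum k_p(Y)|v_p|^2$. Hence some component $D$ of $Y$ satisfies
\[\frac{n^2e}{4}\,A<\Big|\sum_pm_pv_p\Big|^2,\qquad\text{where }A=\sum_{p\in D}\Big(\beta k_p+\frac{m_p^2}{k_p}\Big)|v_p|^2.\]
In particular $m(D)$ is not orthogonal to $U$. Let $\xi$ be the unit vector in the direction of $\sum m_pv_p$. Put $w_p=(\xi\cdot v_p)^2/|v_p|^2$ if $v_p\neq0$, and $w_p=0$ otherwise. Then $\sum w_p\leq\mu/j$, and the Cauchy--Schwarz inequality gives
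\[\Big|\sum m_pv_p\Big|^2=\Big(\sum m_p\,\xi\cdot v_p\Big)^2\leq A\sum\frac{w_p\psi_p}{1+\beta}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:linear}]
We may assume $\delta\geq1$ and take $\Lambda'=\Lambda$. Since $\psi_p\leq k_p\leq e$, we get $\mu/\delta>(1+\beta)n^2/4$. By Lemma~\ref{lemma:admissible} we may let $\beta$ tend to $1-\frac2n\sqrt[3]{2\mu/n}$.
\end{proof}

\begin{lemma}\label{lemma:degree}
Let $(M,\beta)$ be $(17,0)$ if $n=4$, $(39,0)$ if $n=5$, and $(\frac12n(n-1)^2,\frac1{40})$ if $n\geq6$. If $\mu\leq M$ and $j\geq2$, then a surface as in Proposition~\ref{proposition:surface} has degree $e\leq n-2$.
\end{lemma}
\begin{proof}
For $p\in\Supp m(D)$ put $q_p=(k_p-1)^2+(1-\frac2n)(m_p^2-1)\geq0$. Eliminating $h(D)$ from Lemma~\ref{lemma:double-points} by \eqref{equation:norm}, we get
\[\sum q_p\leq K:=\frac2n\big(M+(n-1)e(e-n)\big).\]
Put $s=M/2$ and $X=\frac14(1+\beta)n^2e-s$. Then $X<\sum w_p(\psi_p-1)\leq\sum w_p(k_p-1)$.

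Let $\lambda=2$ if $n\leq5$ and $\lambda=\frac52$ if $n\geq6$. We claim that $q_p\geq\lambda(\psi_p-1)$. Indeed, $k_p\equiv m_p\pmod2$, so $q_p\geq\lambda(k_p-1)$ unless $n\geq6$ and $(k_p,|m_p|)=(3,1)$. In that case $q_p=4$ and $\psi_p=\frac{123}{49}$. The claim and the Cauchy--Schwarz inequality give
\[\text{(i) }\lambda X<K,\qquad\qquad\text{(ii) }X^2<sK\ \text{ if }X\geq0.\]

For $n=4$, (i) reads $3e^2-28e+51>0$. This excludes $3\leq e\leq6$, and (ii) excludes $e\geq7$.

For $n=5$, (i) reads $16e^2-205e+546>0$. This excludes $4\leq e\leq9$, and (ii) excludes $e\geq11$. By parity we also have $q_p\geq6(k_p-1)-8$, so $6X-8s<K$. For $e=10$ this is the false inequality $102<95.6$.

Let $n\geq6$ and write $e=z(n-1)^2/n$. Then $X\geq s(z-1)$ and $K=s\varphi(z)$, where
\[\varphi(z)=az^2-bz+\frac4n,\qquad a=\frac{8(n-1)^3}{n^4}<\frac56,\qquad b=\frac{8(n-1)}{n^2}>a.\]
With $x=1/n$ we have $\varphi(\frac72)=74x-266x^2+294x^3-98x^4$. This polynomial increases on $[0,\frac16]$ and is less than $\frac{25}4$ at $\frac16$. For $z\geq\frac72$ the derivative of $(z-1)^2-\varphi(z)$ is at least $5-6a>0$. So (ii) excludes $z\geq\frac72$.

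Finally, $\frac52X-K$ is a concave function of $e$. It is positive at $z=\frac72$, and at $e=n-1$ it equals
\[\frac{n-1}{64}\Big((n-12)^2+48-\frac{128}n\Big)>0.\]
So (i) excludes the remaining values $e\geq n-1$.
\end{proof}

Put $\chi(e)=\frac14n^2e-(e-1)(e-2)$. This function increases for $1\leq e\leq n-2$.

\begin{proposition}\label{proposition:generators}
Let $2\leq r\leq n-1$ and $\delta\geq r$. Suppose that either $n\geq6$ and $\mu\leq B_r$, or $n\in\{4,5\}$ and $\mu<B_r$. Then there are surfaces $D_1,\dots,D_{r-1}$ with linearly independent $m(D_i)$ such that
\begin{enumerate}
\item $e_1\leq\dots\leq e_{r-1}\leq n-2$;
\item $\chi(e_i)<\mu/(r+1-i)$;
\item $e_i\leq n/2$ if $D_i$ is degenerate.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $M$ and $\beta$ as in Lemma~\ref{lemma:degree}, so that $\mu\leq M$. For $n\geq6$ we have $16M/n^4\leq\frac{25}{27}<(\frac{39}{40})^3$. Lemma~\ref{lemma:admissible} thus shows that $\beta$ is admissible, except when $n=4$, $r=3$ and $\mu\in\{16,17\}$.

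In the exceptional case, the function $\eta$ of $\Sigma$ has $\eta(4)=\delta\geq3$ by Theorem~\ref{theorem:Cynk}, and so $\eta(3)\geq4$ by \eqref{equation:Macaulay}. Hence $\Sigma$ imposes at most $17-7=10$ conditions on quadrics, and five independent quadrics contain it. Some combination of them is singular at any prescribed node. So $\beta=0$ is again admissible.

Choose $D_i$ successively, of least degree among the surfaces with $m(D_i)$ outside the span of $m(D_1),\dots,m(D_{i-1})$. The orthogonal complement of this span in $\Lambda$ has dimension $j\geq r+1-i\geq2$. Let $D$ be the surface that Proposition~\ref{proposition:surface} attaches to it. Then $e_i\leq e\leq n-2$, which proves (1).

If $a_p\neq b_p$, then $k_p-1\leq a_p(a_p-1)+b_p(b_p-1)$. By Lemma~\ref{lemma:double-points},
\[\frac{n^2e}4<\sum w_pk_p\leq\frac\mu j+2h(D)\leq\frac\mu j+(e-1)(e-2),\]
which proves (2).

If $D_i$ lies in a hyperplane $\Pi$, then the vector of some other component of $\Pi\cap V$ is also outside the span. So $e_i\leq n-e_i$.
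\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}

The case $r=1$ is Theorem~\ref{theorem:Cheltsov}, so let $r\geq2$.

Suppose that $n=3$ and $\mu\leq5$. By Theorem~\ref{theorem:Cynk} the nodes impose at most $\mu-2$ conditions on linear forms, so they lie in a plane. There they are cut out by conics, so $\mu\leq4$. Then they lie on a line, so $\mu\leq2$, which is absurd. From now on $n\geq4$.

If a hyperplane section of $V$ has at least $r+1$ components, both assertions follow from Corollary~\ref{corollary:hyperplane} and \eqref{equation:partition}. We therefore assume that every hyperplane section has at most $r$ components. We suppose that $\mu\leq B_r$ if $n\geq6$, and that $\mu<B_r$ if $n=4,5$, and derive a contradiction.

Take $D_1,\dots,D_{r-1}$ from Proposition~\ref{proposition:generators}. Let $d$ be their total degree and put $e=e_{r-1}$.

\subsection{Small total degree}

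Suppose that $d\leq n-2$, and put $I=\{1,\dots,r-1\}$. Choose $\gamma\neq0$ in $\Lambda$ orthogonal to all the $m(D_i)$. By Corollary~\ref{corollary:mass}(2), its support is not contained in $\bigcup D_i$, and some hypersurface of degree $d$ contains $\bigcup D_i$ and no other node. Lemmas~\ref{lemma:count} and \ref{lemma:outside} give
\begin{align*}
\mu&\geq F_I+(n-1)(n-1-d)\\
&\geq(n-1)P(e_1,\dots,e_{r-1},1,n-1-d)+(n-2)h_I\geq B_r.
\end{align*}
Hence $n\geq6$, equality holds throughout, and $h_I=0$.

Let $d\geq2$. As $h_I=0$, the curve $\bigcup C_i$ is a plane curve. So the reduced connected scheme $\bigcup D_i$ lies in a hyperplane $\Pi$. Since $\dim\Lambda_\Pi\leq r-1$, we may take $\gamma\perp\Lambda_\Pi$. Corollary~\ref{corollary:mass}(1) and Lemma~\ref{lemma:outside} then give at least $(n-1)(n-2)>(n-1)(n-1-d)$ nodes outside $\Pi$. Thus $\mu>B_r$.

Let $d=1$, so that $r=2$. By the case of equality in Lemma~\ref{lemma:outside}, a plane different from $D_1$ contains $(n-1)(n-2)>\frac12n(n-1)$ nodes. It therefore lies in $V$. It does not meet $D_1$ in a line, since no hyperplane section has three components. Lemma~\ref{lemma:count} for the two planes gives $\mu\geq B_2+n-2$.

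We may now assume that $d\geq n-1$. In particular $e\geq2$.

\subsection{Degenerate surfaces}

Suppose that one of the $D_i$ of degree $e$ lies in a hyperplane $\Pi$. Then $2\leq e\leq n/2$. Let $w+1\leq r$ be the number of components of $\Pi\cap V$. By Corollary~\ref{corollary:hyperplane},
\begin{equation}\label{equation:inside}
|\Supp\Lambda_\Pi|\geq\max\{B_w,\ (n-1)e(n-e)\}.
\end{equation}
At most $w$ of the $D_i$ lie in $\Pi$. Choose a set $J_0$ of $r-1-w$ indices with $D_i\not\subset\Pi$. Choose $\gamma\neq0$ in $\Lambda$ orthogonal to $\Lambda_\Pi$ and to $m(D_i)$ for $i\in J_0$.

Let $J\subset J_0$ have total degree $y$. These surfaces meet $\Pi$ in a curve of degree at most $y$. So the number of nodes on them outside $\Pi$ is at least
\begin{equation}\label{equation:off}
F_J-(n-1)y\geq(n-1)P\big((e_i)_{i\in J},n-1-y\big).
\end{equation}

\emph{Case 1. The total degree of $J_0$ is at most $n-3$.}

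Take $J=J_0$. By Corollary~\ref{corollary:mass}, the support of $\gamma$ is not contained in $\Pi\cup\bigcup_JD_i$. Lemma~\ref{lemma:outside} with $a=y+1$ gives $(n-1)(n-2-y)$ nodes outside this union. So the number of nodes outside $\Pi$ is at least
\[(n-1)P\big((e_i)_{i\in J},1,n-2-y\big)\geq(n-1)\sum_{i=1}^{r-w}(n-1-i)\geq B_r-B_w.\]
The last inequality is strict if $w\geq2$. If $w=1$, then $(n-1)e(n-e)>B_w$. In both cases \eqref{equation:inside} gives $\mu>B_r$.
\medskip

\emph{Case 2. The total degree of $J_0$ is at least $n-2$.}

Choose $J$ with $n-1-e\leq y\leq n-2$. All parts of the partition in \eqref{equation:off} are then at most $e$. So its value $P$ is at least $\frac12(n-1)(n-1-e)$, and it is at least $e(e-1)$ if $n=2e$. We have
\[e(n-e)+\tfrac12(n-1)(n-1-e)=\tfrac12n(n-1)+\tfrac12(e-1)(n-1-2e),\]
and $e^2+e(e-1)=\frac12n(n-1)$ if $n=2e$. Thus $\Supp\Lambda_\Pi\cup\bigcup_JD_i$ contains at least $B_{n-1}$ nodes. Since $1+y<n$, Corollary~\ref{corollary:mass} shows that $\Supp\gamma$ contains a further node. So $\mu>B_r$.

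\subsection{Non-degenerate surfaces}

It remains to treat the case where every $D_i$ of degree $e$ is non-degenerate. Then $3\leq e\leq n-2$, and $r\geq3$ since $d>e$. Put $c=n-e\geq2$.

\begin{lemma}\label{lemma:Psi}
Let $J\subset\{1,\dots,r-2\}$ have total degree $y$. Let $f\geq2$ be an upper bound for the degrees of its members. Then
\[\Psi:=e-c+(y-c)^2-(e-2)y+\frac{e(e-2)+(2e+f-2)y}{2(n-1)}\geq(n-r)(n-r-1).\]
\end{lemma}
\begin{proof}
Put $I=J\cup\{r-1\}$ and $\theta=\frac{n-2}{n-1}$. Then $F_I=\frac12(n-1)(n^2-\Delta)$, where
\[\Delta=(y-c)^2+\sum_{i\in I}(e_i^2-2h_i)-2\theta h_I.\]
The inequality $F_I\leq B_r$ says that $\Delta-n\geq(n-r)(n-r-1)$. So it suffices to show that $\Delta-n\leq\Psi$.

We form \emph{blocks} in $J$. Each degenerate surface of degree at least $2$ is a block. So is each pair in a maximal collection of disjoint pairs of planes that meet in a line. The remaining set $J_1$ has some total degree $y_1$, and Lemma~\ref{lemma:Castelnuovo} applies to $J_1\cup\{r-1\}$. The curve of a block is part of a plane section of $S$ not containing $C_{r-1}$, so its intersection number with $C_{r-1}$ is at most $e$. Writing $b$ for the degree of a block, we get
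\begin{equation}\label{equation:blocks}
h_I\geq\Big\lfloor\frac{(e+y_1-1)^2}{4}\Big\rfloor+\sum_{\text{blocks}}e(b-1).
\end{equation}
Lemma~\ref{lemma:Castelnuovo} also gives $e_i^2-2h_i\leq\frac12e_i^2+e_i$ for $i\in J_1\cup\{r-1\}$. Hence
\begin{align*}
\Delta\leq{}&(y-c)^2+2e+\frac{e(e-2)}{2(n-1)}\\
&+\sum_{i\in J_1}e_i\Big(2-\theta e+\frac{e_i-2-\theta(y_1-2)}{2}\Big)+\sum_{\text{blocks}}\big(b^2-2\theta e(b-1)\big).
\end{align*}
Since $y_1\geq e_i$, we have $e_i-2-\theta(y_1-2)\leq\frac{f-2}{n-1}$. Since $2\leq b\leq e-1<\theta e$, we have $b^2-2\theta e(b-1)\leq b(2-\theta e)$. Substituting these bounds gives $\Delta-n\leq\Psi$.
\end{proof}

\emph{Case 1. $c\geq4$.}

As $d\geq n-1$, we can choose $J$ with $c-1\leq y\leq c+e-2$. Take $f=e$. In $\Psi$, replace the denominator $2(n-1)$ by $2(e+3)$, which is not larger. The resulting function is convex in $y$, and its values at $y=c-1$ and $y=c+e-2$ decrease with $c$. For $c=4$ they are
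\[5-\frac{3e}2-\frac9{e+3}\qquad\text{and}\qquad-1-e+\frac{13}{e+3}.\]
Both are negative for $e\geq3$. This contradicts Lemma~\ref{lemma:Psi}.
\medskip

\emph{Case 2. $c\in\{2,3\}$ and $n\geq7$.}

If $r=3$, take $J=\varnothing$. Then $\Psi<\frac12(3n+1)<(n-3)(n-4)$, a contradiction.

Let $r\geq4$. Then
\[\chi(e_2)<\frac{B_r}{r-1}\leq\frac{B_4}3<\chi(n-3),\]
where the last inequality amounts to $3n^3-37n^2+164n-280>0$. So $e_2\leq n-4$. Take $J=\{1,2\}$ if $e_2=1$ and $J=\{2\}$ otherwise. Then $2\leq y\leq n-4$, and we take $f=y$. The function $\Psi$ is again convex in $y$, with the following values at the ends of the interval.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
 & y=2 & y=n-4\\ \hline
c=2 & \frac{7-n}2-\frac1{2(n-1)} & 4-n+\frac{12}{n-1}\\
c=3 & \frac{7-n}2 & 9-2n+\frac{35}{2(n-1)}
\end{array}
\]
This contradicts Lemma~\ref{lemma:Psi} unless $(n,e,r)=(7,4,6)$ and $e_2\leq2$.
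\medskip

\emph{Case 3. $(n,e)$ is $(5,3)$, $(6,3)$ or $(6,4)$, or we have the exception in Case 2.}

For $n=5,6$ we have $\chi(3)\geq\mu/3$, so $D_1,\dots,D_{r-2}$ are planes or quadrics. If $r=n-1$, then $\chi(2)>\mu/r$, so $D_1$ is a plane. The bound $h_{r-1}\geq\lfloor(e-1)^2/4\rfloor$ and \eqref{equation:blocks} give the following lower bounds for $F_{J\cup\{r-1\}}$, according to the members of $J$.
\[
\begin{array}{c|cccc}
(n,e)&\text{a plane}&\text{two planes}&\text{a quadric}&\text{a plane and a quadric}\\ \hline
(5,3)&38&44&40&\\
(6,3)&68&81&76&80\\
(6,4)&71&79&74&77\\
(7,4)&&132&&136
\end{array}
\]
For $r=3$ the first or third column applies, and $B_3=36,60$ for $n=5,6$. For $r=4$ the second or third applies, and $B_4=40,70$. For $(n,r)=(6,5)$ and $(7,6)$ the second or fourth applies, and $B_r=75,126$. So $\mu\geq B_r$ if $n=5$, and $\mu>B_r$ if $n=6,7$. This contradiction proves Theorem~\ref{theorem:main}.\qed

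\section{Proof of Theorem~\ref{theorem:asymptotic}}

\subsection{Examples}

\begin{lemma}\label{lemma:examples}
If $q\geq1$, $s\geq0$ and $q+s\leq n-1$, then
\[N\big(n,q(n-1)+s\big)\leq qB_{n-1}+B_s,\qquad\text{where }B_0=0.\]
\end{lemma}
\begin{proof}
Take general linear forms $l_1,\dots,l_n,u_0,\dots,u_q$ and general forms $G$, $g$ of degrees $n-q-s$, $n-q-1$. Put $L=l_1\cdots l_s$, $L'=l_{s+1}\cdots l_n$ and $U=u_1\cdots u_q$. Define $V$ by
\[f=LL'+U(LG+u_0g)=L(L'+UG)+Uu_0g.\]
By Bertini's theorem, $V$ is smooth outside $\{LL'=U=0\}\cup\{L=u_0=0\}$.

Consider a point of this set. If $L\neq0$ there, use the first expression for $f$. If $L=0$ and $L'$, $U$ do not both vanish, use the second. The factors of the two summands then cross normally at the point. So it is singular only if two factors of each summand vanish, and then it is a node.

Suppose that $L=L'=U=0$ at a singular point, with $l_i=l_j=u_a=0$ and $i\leq s<j$. Then one further factor $v$ of $Uu_0g$ vanishes. The quadratic part of $f$ is $\alpha l_il_j+\alpha'l_iu_a+\alpha''u_av$ with $\alpha\alpha''\neq0$, which is non-degenerate.

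So $V$ is nodal. The nodes with $U=0$ lie on the $q\binom n2$ lines $l_i=l_j=u_a=0$, and hence number at most $qB_{n-1}$. At the other nodes $u_0$, $g$ and two of $l_1,\dots,l_s,L'+UG$ vanish, so there are at most $B_s$ of them.

Consider the planes $l_i=u_0=0$ with $i\leq s$, and the planes $l_i=u_a=0$ with $i<n$ and $a\geq1$. A plane of the first kind contains a node with $g=L'+UG=0$, which lies on no other of these planes. A plane of the second kind contains a node with $l_n=LG+u_0g=0$, which lies on no other plane of the second kind. So their $q(n-1)+s$ vectors in $\Lambda$ are independent.
\end{proof}

Put $\omega(x)=x+\{x\}(1-\{x\})$. This function is continuous and increasing, and we must show that $N(n,r)\sim\frac12n^3\omega(r/n)$. For $r<n$ this follows from $N(n,r)=B_r$, so let $r\geq n$.

Write $r=q(n-1)+s$ with $0\leq s<n-1$. The upper bound follows from Lemma~\ref{lemma:examples}, applied to $(q,s)$ if $q+s\leq n-1$ and to $(q+1,0)$ otherwise. In particular $N(n,r)=O(rn^2)=o(n^4)$.

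\subsection{The lower bound}

Passing to subsequences, we may assume that $r/n$ either tends to infinity or is bounded. In the first case Theorem~\ref{theorem:linear} gives $N(n,r)\geq(\frac12-o(1))rn^2$, as required.

Suppose that $r/n$ is bounded, and take $V$ with $\delta\geq r$ and $\mu=N(n,r)=O(n^3)$. Then $\beta=0$ is admissible for large $n$. Fix $0<\epsilon<1$ and apply Proposition~\ref{proposition:surface} with $j\geq\epsilon n$, so that $\sigma=\mu/j=O(n^2)$. By Lemma~\ref{lemma:double-points}, the sum of $(k_p-1)^2$ over $\Supp m(D)$ is at most $4h(D)\leq2e^2$. The Cauchy--Schwarz inequality gives
\[\tfrac14n^2e<\sigma+e\sqrt{2\sigma},\]
so $e$ is bounded independently of $n$.

Applying this to successive orthogonal complements, we find $\lfloor r-\epsilon n\rfloor$ distinct surfaces $D_i$, $i\in I$, of bounded degree. Let $d=O(n)$ be their total degree, put $C=\sum C_i$, and let $\rho$ be the residue of $d$ modulo $n$.

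By Halphen's bound \cite{Ha80}, a smooth irreducible curve on $S$ of degree $d'>n(n-1)$ with $d'\equiv\rho\pmod n$ has genus at most
\[\frac{d'^2}{2n}+\frac{d'(n-4)}2+1-\frac{(n-1)\rho(n-\rho)}{2n}.\]
Apply this to a general member of $|C+kH|$ with $k\gg0$. We get $d^2-nC^2\geq(n-1)\rho(n-\rho)$. By \eqref{equation:norm}, this means
\[2nh_I\geq(n-1)\big(\rho(n-\rho)-d(n-d)\big).\]
Since $\sum e_i^2=O(n)$, Lemma~\ref{lemma:count} gives
\[\mu\geq\frac n2\big(nd+\rho(n-\rho)\big)-O(n^2)=\frac{n^3}2\,\omega\Big(\frac dn\Big)-O(n^2)\geq\frac{n^3}2\,\omega\Big(\frac rn-\epsilon\Big)-O(n^2).\]
Letting $\epsilon\to0$ completes the proof.\qed

\end{document}
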